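\documentclass[12pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\rb}{\overline{\rho}}

\title{A short proof of the maximin characterisation of the escape rate of non-expansive mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Gaubert and Vigeral (2012): the escape rate of a non-expansive self-map $T$ of a metrically star-shaped hemi-metric space equals both its minimal displacement and the value of a maximin problem over Martin functions. Adding two elementary inequalities provides points $z$ that lie asymptotically between $x$ and $T(z)$, for every $x$, and the theorem follows at once. The proof needs no fixed point theorem, no completeness and no subadditive lemma. It also yields the metric fixed point theorem of Karlsson (2024). Finally, we show that in an arbitrary hemi-metric space such points exist exactly when the escape rate equals the minimal displacement.
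\end{abstract}

\section{Introduction}

Let $T$ be a {\em non-expansive} self-map of a space $(X,d)$, so that $d(Tx,Ty)\leq d(x,y)$ for all $x,y\in X$. The speed of its orbits can be measured over one step or in the long run. This leads to the {\em minimal displacement} and to the {\em escape rate},
\[
\rb(T)=\inf_{y\in X}d(y,Ty)\enspace,\qquad
\rho(T)=\lim_{k\to\infty}\frac{d(x,T^kx)}{k}\enspace.
\]
Our purpose is to simplify the proof of the following duality theorem.

\begin{theorem}[Gaubert and Vigeral~{\cite[Th.~1]{GV}}]\label{th-maximin}
If $(X,d)$ is a metrically star-shaped hemi-metric space and $T:X\to X$ is non-expansive, then the limit $\rho(T)$ exists, does not depend on $x$, and satisfies
\begin{equation}\label{e-maximin}
\rb(T)=\rho(T)=\max_{h\in\sM}\,\inf_{x\in X}\big(h(Tx)-h(x)\big)\enspace,
\end{equation}
where $\sM$ is the set of Martin functions. The maximum is attained. When $d$ is bounded from below and $\rho(T)>0$, every maximiser is a horofunction.
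\end{theorem}

A {\em hemi-metric} is a distance which may be asymmetric or negative. A space is {\em metrically star-shaped} if it can be contracted to a centre along geodesics, by maps $y\mapsto sy$ which imitate the homotheties of a normed space. {\em Martin functions} are pointwise limits of the functions $-d(\cdot,y)$, normalised at a basepoint. Section~\ref{sec-def} contains the definitions. In~\cite{GV}, the space is also assumed to be complete.

Theorem~\ref{th-maximin} contains the Collatz-Wielandt formula for the Perron root and the theorem of Kohlberg and Neyman~\cite{KN} on normed spaces. Related formulae hold for cones~\cite{LLNW}, and for two-player games, with the maximum taken over all $1$-Lipschitz functions~\cite{AGM}. The only earlier proof of Theorem~\ref{th-maximin} known to us is the original one, which Karlsson also follows in~\cite{Ka24}. It attaches a complete metric to $d$, solves $y=T(sy)$ by Banach's fixed point theorem, and estimates $d(x,y)-d(Tx,y)$ by a chain of nine relations, in which the fixed point equation, the geometry and non-expansiveness alternate. The existence of $\rho(T)$ comes from the subadditive lemma.

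Our proof rests on the following observation. Suppose that a point $z$ lies {\em between} $x$ and $Tz$, in the sense that $d(x,z)+d(z,Tz)=d(x,Tz)$. Then
\[
d(Tx,Tz)\leq d(x,z)=d(x,Tz)-d(z,Tz)\leq d(x,Tz)-\rb(T)\enspace,
\]
so the function $-d(\cdot,Tz)$ gains at least $\rb(T)$ from $x$ to $Tx$, as required. It therefore suffices to make a triangle inequality almost tight. Lemma~\ref{lem-detour} shows in two lines that, for $s$ close to $1$, any point close to $sy$ is almost between $x$ and $y$, {\em uniformly in $y$}. Thus we only need $z$ to be close to $s(Tz)$, and finitely many iterations of $z\mapsto s(Tz)$ achieve this.

The original proof is not long, and the gain lies mainly in the tools and in the structure. Banach's theorem, completeness, the topology of $X$ and the subadditive lemma all disappear; only Tychonoff's theorem is quoted. The chain of estimates gives way to two lines of geometry, in which $T$ does not appear, and one line of dynamics, in which the geodesics do not appear. This separation has two by-products. For isometries, the line of dynamics is an equality, which gives Karlsson's fixed point theorem with no further estimate (\S\ref{subsec-karlsson}). That line also holds in every hemi-metric space, and we use it to show that the first equality in~\eqref{e-maximin} always implies the second (\S\ref{subsec-general}).

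Several ingredients are borrowed. Composing $T$ with $y\mapsto sy$ is the classical way to find approximate fixed points in bounded convex sets~\cite{GK}, and it is the starting point of~\cite{KN} and~\cite{GV}. The passage to a cluster point in $\sM$, the weak duality inequalities and the argument for the last assertion of Theorem~\ref{th-maximin} are those of~\cite{GV}. For metrics, completeness was already removed in~\cite{Ka24}, by passing to the completion. When $d$ is a metric and $\rb(T)=0$, our observation reduces to a remark of Gromov on isometries, extended to non-expansive maps by Karlsson and Lemmens; see~\cite[\S2]{Ka24}. The defect in the triangle inequality is a version, at finite distance, of the detour cost used in the study of horoboundaries, which goes back to~\cite{AGW}.

\section{Definitions and a preliminary inequality}\label{sec-def}

The definitions of hemi-metrics, star-shaped spaces and Martin functions are those of~\cite{GV}.

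\subsection{Detours in metrically star-shaped spaces}

A {\em hemi-metric} on a non-empty set $X$ is a map $d:X\times X\to\RR$ which satisfies $d(x,y)\leq d(x,z)+d(z,y)$, and for which $d(x,y)=d(y,x)=0$ holds exactly when $x=y$. We write
\[
D(x,y)=d(x,y)+d(y,x)\enspace,\qquad
\Delta(x,z,y)=d(x,z)+d(z,y)-d(x,y)
\]
for the length of a round trip, and for the {\em detour} made by visiting $z$ on the way from $x$ to $y$. Both quantities are non-negative.

\begin{definition}\label{def-star}
The space $(X,d)$ is {\em metrically star-shaped}, with centre $o$, if every $y\in X$ is assigned a path $s\mapsto sy$, $s\in[0,1]$, with $0y=o$ and $1y=y$, in such a way that for all $x,y\in X$ and $0\leq s\leq t\leq 1$,
\[
d(sy,ty)=(t-s)\,d(o,y)\enspace,\qquad
d(sx,sy)\leq s\,d(x,y)\enspace,\qquad
\lim_{s\to1}d(x,sx)=0\enspace.
\]
\end{definition}

The point $sy$ is denoted by $\gamma_y(s)$ in~\cite{GV}; no linear structure is implied. The first condition gives $d(sx,x)=(1-s)d(o,x)$. Hence the third one is automatic for a metric, and in all cases $D(x,sx)\to0$ as $s\to1$.

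\begin{lemma}\label{lem-detour}
For all points $x,y,z$ of a metrically star-shaped space and all $s\in[0,1]$,
\[
\Delta(x,z,y)\leq D(x,sx)+D(z,sy)\enspace.
\]
\end{lemma}

\begin{proof}
Go from $x$ to $z$ through $sx$ and $sy$, and from $z$ to $y$ through $sy$:
\begin{align*}
d(x,z)&\leq d(x,sx)+s\,d(x,y)+d(sy,z)\enspace,\\
d(z,y)&\leq d(z,sy)+(1-s)\,d(o,y)\leq d(z,sy)+d(sx,x)+(1-s)\,d(x,y)\enspace.
\end{align*}
Add the two lines.
\end{proof}

\subsection{Martin functions}

Fix a basepoint $b\in X$, and set $h_y(x)=d(b,y)-d(x,y)$. The set $\sM$ of {\em Martin functions} is the closure of $\{h_y\mid y\in X\}$ for pointwise convergence. Its elements which are not of the form $h_y$ are the {\em horofunctions}. Every $h_y$, and hence every $h\in\sM$, vanishes at $b$ and satisfies
\begin{equation}\label{e-lip}
h(x')-h(x)\leq d(x,x')\enspace,\qquad\forall x,x'\in X\enspace.
\end{equation}
So $\sM$ is closed in $\prod_{x\in X}[-d(x,b),d(b,x)]$, and it is compact by Tychonoff's theorem.

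\section{The main result and two by-products}

\subsection{The main result}\label{subsec-main}

As in~\cite{GV}, we first construct a maximiser.

\begin{theorem}\label{th-main}
Under the assumptions of Theorem~\ref{th-maximin}, some $h\in\sM$ satisfies $h(Tx)-h(x)\geq\rb(T)$ for all $x\in X$.
\end{theorem}

\begin{proof}
Let $0<s<1$. The map $z\mapsto s(Tz)$ multiplies $D$ by at most $s$, so iterating it finitely many times leads to a point $z_s$ with $D(z_s,s(Tz_s))\leq 1-s$. By Lemma~\ref{lem-detour},
\begin{equation}\label{e-between}
\lim_{s\to1}\Delta(x,z_s,Tz_s)=0\enspace,\qquad\forall x\in X\enspace.
\end{equation}
For all $x,z\in X$, the inequality $d(Tx,Tz)\leq d(x,z)$ can be rewritten as
\begin{equation}\label{e-dyn}
h_{Tz}(Tx)-h_{Tz}(x)\geq d(z,Tz)-\Delta(x,z,Tz)\enspace.
\end{equation}
Since $d(z,Tz)\geq\rb(T)$, any cluster point $h\in\sM$ of $h_{Tz_s}$ as $s\to1$ has the required property.
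\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-maximin}]
For $g\in\sM$, let $m(g)=\inf_{x}\big(g(Tx)-g(x)\big)$. Using~\eqref{e-lip}, and going from $x$ to $T^kx$ through $y,Ty,\dots,T^ky$, we get, for all $x,y\in X$ and $k\geq1$,
\[
k\,m(g)\leq g(T^kx)-g(x)\leq d(x,T^kx)\leq k\,d(y,Ty)+D(x,y)\enspace.
\]
Therefore,
\[
m(g)\leq\liminf_{k\to\infty}\frac{d(x,T^kx)}{k}
\leq\limsup_{k\to\infty}\frac{d(x,T^kx)}{k}\leq\rb(T)\enspace.
\]
When $g$ is the function of Theorem~\ref{th-main}, equality holds throughout. This proves the existence of $\rho(T)$, together with~\eqref{e-maximin}.

If $\rho(T)>0$, every maximiser $g$ satisfies $g(T^kx)\to+\infty$. If $d$ is bounded from below, every $h_y$ is bounded from above. Under both assumptions, $g$ is thus a horofunction.
\end{proof}

The proof of Theorem~\ref{th-maximin} is now complete, and it does not rely on what follows.

\begin{remark}\label{rk-finite}
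The inequalities above make sense in $\RR\cup\{-\infty\}$, so we did not need to know that $\rb(T)$ is finite. It is finite, because $d(x,T^kx)\geq-d(T^kx,x)\geq-k\,d(Tx,x)$ holds for a non-expansive self-map of any hemi-metric space.
\end{remark}

\subsection{Karlsson's fixed point theorem revisited}\label{subsec-karlsson}

Karlsson proved the next statement for metric spaces which are star-shaped about each of their points. His proof adds to the argument of~\cite{GV} a bound on the fixed points of $y\mapsto T(sy)$, and a second passage to the limit, in which the centre varies. Neither step is needed here, and one centre is enough.

\begin{corollary}[Compare with~{\cite[Th.~1]{Ka24}}]\label{cor-karlsson}
Let $(X,d)$ be a metrically star-shaped hemi-metric space, and suppose that $d(Tx,Ty)=d(x,y)$ for all $x,y\in X$. Then some $h\in\sM$ satisfies $h(Tx)=h(x)+\rb(T)$ for all $x\in X$.
\end{corollary}

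\begin{proof}
Take $h$ as in the proof of Theorem~\ref{th-main}. Now~\eqref{e-dyn} is an equality, so~\eqref{e-between} shows that $h(Tx)-h(x)$ does not depend on $x$. Its value is $m(h)=\rb(T)$.
\end{proof}

\subsection{Comparison with results valid without convexity}\label{subsec-general}

The geodesics served only to establish~\eqref{e-between}. This property turns out to be necessary as well as sufficient, in any space. We have not found the following equivalence in the literature.

\begin{proposition}\label{prop-general}
For a non-expansive self-map $T$ of an arbitrary hemi-metric space $(X,d)$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $d(x,T^kx)/k\to\rb(T)$ for all $x\in X$;
\item[\rm(ii)] there is a net $(z_\beta)$ in $X$ such that $\Delta(x,z_\beta,Tz_\beta)\to0$ for all $x\in X$;
\item[\rm(iii)] some $h\in\sM$ satisfies $h(Tx)-h(x)\geq\rb(T)$ for all $x\in X$.
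\end{enumerate}
They imply all the conclusions of Theorem~\ref{th-maximin}, and that of Corollary~\ref{cor-karlsson} if $T$ preserves $d$.
\end{proposition}

\begin{proof}
With $(z_\beta)$ in place of $(z_s)$, the proofs above give (ii)$\Rightarrow$(iii)$\Rightarrow$(i) and the last assertion.

Assume (i), so that $\rb(T)$ is finite by Remark~\ref{rk-finite}. Given a non-empty finite set $F\subset X$ and $\epsilon>0$, choose $y$ such that $d(y,Ty)<\rb(T)+\epsilon/|F|$. For every $x$, the detours along the orbit of $y$ telescope:
\begin{align*}
\sum_{j=0}^{k-1}\Delta(x,T^jy,T^{j+1}y)
&=d(x,y)-d(x,T^ky)+\sum_{j=0}^{k-1}d(T^jy,T^{j+1}y)\\
&\leq D(x,y)-d(y,T^ky)+k\,d(y,Ty)\enspace.
\end{align*}
By (i), for $k$ large enough, the last expression is less than $k\epsilon/|F|$ for all $x\in F$. Summing over $F$, we find $j<k$ such that the point $z_{F,\epsilon}=T^jy$ satisfies $\sum_{x\in F}\Delta(x,z_{F,\epsilon},Tz_{F,\epsilon})<\epsilon$. Since detours are non-negative, these points form a net as in (ii), as $F$ increases and $\epsilon$ decreases.
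\end{proof}

These conditions can fail~\cite[Example~26]{GV}. A theorem of Karlsson~\cite{Ka01} then still provides, in a metric space, a Martin function such that $h(T^kx)\geq h(x)+k\rho(T)$ for all $k$, but this function depends on $x$. Guti\'errez and Walsh~\cite[Th.~1.1 and Cor.~1.2]{GW} established (i) for the maps which they call firm non-expansive, and deduced (iii) in metric spaces when $\rho(T)=0$. By Proposition~\ref{prop-general}, (iii) holds for these maps whatever the value of $\rho(T)$.

\end{document}
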